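\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bz}{\bar z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\par\medbreak}

\title{Hamiltonian stationary Lagrangian tori in $\C^2$\\ as sums of product tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of H\'elein and Romon which lists all
Hamiltonian stationary Lagrangian tori in $\C^2$ and shows that they are of
finite type. One identity between the Fourier coefficients of the immersion
expresses each torus as a sum of products of circles. A shift of the angles
in this sum then gives a polynomial Killing field in closed form. We also
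obtain their Weierstrass representation without any decomposition theorem
for loop groups.
\end{abstract}

\section{Introduction}

This note is about oriented Lagrangian surfaces in $\C^2$ which are
\emph{Hamiltonian stationary}, that is, critical for the area under compactly
supported Hamiltonian deformations. On any oriented Lagrangian surface,
$dz^1\wedge dz^2$ restricts to $e^{i\beta}$ times the area form, and $\beta$
is called the \emph{Lagrangian angle}. If $J$ denotes the complex structure
of $\C^2$, the mean curvature vector is $J\nabla\beta$, so the first variation
of the area along a Hamiltonian field $J\nabla f$ is
$-\int\ip{\nabla\beta}{\nabla f}$. This gives the criterion of Y.G.~Oh
\cite{O}: the surface is Hamiltonian stationary if and only if $\beta$ is
harmonic for the induced metric. Apart from textbook analysis, it is the only
result that we shall quote.

The first compact examples are the products of two round circles. Others were
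found by I.~Castro and F.~Urbano \cite{CU}. Then F.~H\'elein and P.~Romon
\cite{HR1} determined all the tori, in two ways: they listed them explicitly
(Theorem~4 there, in the numbering of the arXiv version), and they proved that
all are of finite type (Theorem~10). They also wrote the equation as the
flatness of a family of connections (Theorem~2) and represented its solutions
by holomorphic data (Theorems~8 and~9).

Their list is obtained by writing the differential of the immersion $X$ in a
moving frame. One solves a Dirac type system by Fourier series on a covering
torus, integrates the result and discards the solutions which have periods;
see also \cite{HR2}. The proof closest to ours is that of K.~Leschke and
P.~Romon \cite[Theorem 2.9]{LR}, given within a study of quaternionic
holomorphic sections with arbitrary multipliers. It already avoids the
integration and groups the frequencies in pairs. It passes to
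$e^{-\beta J/2}X$, which in general lives on a covering, splits this map by
means of a second complex structure, and solves a $2\times2$ system at each
point of a shifted lattice. The finite type property is proved in \cite{HR1}
along the lines of \cite{BFPP}, with formal Killing fields and an elliptic
finiteness argument. I.~McIntosh and P.~Romon \cite[\S3]{MR} later read off
the scalar part of the minimal Killing field from the Fourier frequencies,
and defined the remaining part by a recursion. The Weierstrass representation
is derived in \cite{HR1}, following \cite{DPW}, from Iwasawa and Birkhoff
decompositions which rest on \cite{PS}.

Our purpose is to prove these results with less. The statements are those of
H\'elein and Romon, and the starting equation (\ref{main}) below is well known
\cite{LR,MR,GOR}. The simplifications are the following.
\begin{itemize}
\item We expand $X$ itself, as a $\C^2$-valued function on the given torus.
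The equation has variable coefficients, but it only couples the frequency $k$
with one other frequency $k'$. Evaluating it on the two vectors $k$ and $k'$
gives the list. No gauge, covering, second order equation or integration is
needed.
\item Each term of the resulting sum depends on an angle, and the spectral
parameter just shifts this angle. Clearing denominators gives the Killing
field, without formal series or recursion.
\item The Weierstrass representation only requires the truncation of Fourier
series of vector valued functions.
\end{itemize}

Section~2 sets up the equation and the family of connections. Section~3
classifies the tori, and uses only~\S2.1. Section~4, which is not needed for
the tori, gives the Weierstrass representation. Section~5 proves that all tori
are of finite type.

\section{Lagrangian angle and flat connections}

\subsection{A first order equation for conformal Lagrangian maps}

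On $\C^2=\R^4$ let $J$ be the multiplication by $i$, and let
\[
L(z^1,z^2)=(-\bz^2,\bz^1),\qquad\text{so that}\qquad
J^2=L^2=-1,\quad LJ=-JL .
\]
For $a\neq0$, the vector $La$ has length $|a|$, spans the complex line
orthogonal to $a$, and satisfies $dz^1\wedge dz^2(a,La)=|a|^2$.

Let $\Omega\subset\C$ be a simply connected domain, with coordinate $z=x+iy$.
An immersion $X:\Omega\to\C^2$ is conformal and Lagrangian exactly when $X_x$
and $X_y$ have the same length and are orthogonal for the Hermitian product.
This means that $X_y=e^{\beta J}LX_x$ for a real function $\beta$, which is
then the Lagrangian angle. As $(e^{\beta J}L)^2=-1$, an equivalent form is
\begin{equation}\label{main}
dX(iv)=e^{\beta J}L\,dX(v)\qquad\text{for all }v\in\C .
\end{equation}

\begin{definition}
A \emph{solution} with angle $\beta$ is a smooth map $X:\Omega\to\C^2$ which
satisfies (\ref{main}), where $\beta$ is a real harmonic function.
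\end{definition}

By Oh's criterion, the solutions whose differential never vanishes are the
conformal Hamiltonian stationary Lagrangian immersions. We allow $dX$ to
vanish, and so include the weakly conformal immersions of \cite{HR1}.

The group $\G=U(2)\ltimes\C^2$ acts on solutions. Translations do not change
$\beta$, nor does $SU(2)$, since it commutes with $J$ and $L$. The rotation
$e^{sJ}$ changes $\beta$ into $\beta+2s$.

\subsection{The family of connections}

Extend $J$ and $L$ complex linearly to $\R^4\otimes\C$, where the scalar $i$
must be distinguished from $J$. Let $W\simeq\C^2$ be the $i$-eigenspace of
$L$. Then $W\cap\overline W=0$ and $J\overline W=W$. Write
\[
\sigma=e^{-\beta J/2}dX=u\,dz+\bar u\,d\bz .
\]
Equation (\ref{main}) says that $\sigma(iv)=L\sigma(v)$, in other words that
$u$ takes its values in~$W$.

We write the elements of $\G$ and of its Lie algebra as pairs, with
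\[
(A,a)(A',a')=(AA',Aa'+a),\qquad [(A,a),(A',a')]=([A,A'],Aa'-A'a).
\]
The frame $(e^{\beta J/2},X)$ has the Maurer--Cartan form
$(\frac12d\beta\,J,\sigma)$. As in \cite{HR1}, for $|\lambda|=1$ we deform it
into $\alpha_\lambda=(\frac12\eta_\lambda J,\sigma_\lambda)$, where
\[
\eta_\lambda=\lambda^{-2}\beta_z\,dz+\lambda^2\beta_{\bz}\,d\bz,\qquad
\sigma_\lambda=\lambda^{-1}u\,dz+\lambda\bar u\,d\bz .
\]
Thus $\eta_\lambda(v)=d\beta(\lambda^{-2}v)$ and
$\sigma_\lambda(v)=\sigma(\lambda^{-1}v)$.

\begin{theorem}\label{flat}
Let $X$ and $\beta$ be smooth and satisfy (\ref{main}). Then $\alpha_\lambda$
is flat for all $\lambda$ if and only if $\beta$ is harmonic.
\end{theorem}
\emph{Proof.} The translation part of the curvature is
\[
d\sigma_\lambda+\tfrac12\eta_\lambda\wedge J\sigma_\lambda
=(\lambda^{-1}D-\lambda\bar D)\,d\bz\wedge dz,\qquad
D=u_{\bz}-\tfrac12\beta_zJ\bar u\in W .
\]
It vanishes at $\lambda=1$, because $\alpha_1$ is a Maurer--Cartan form. Hence
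$D\in W\cap\overline W=0$. The rotation part is
$\frac12(\lambda^{-2}-\lambda^2)\beta_{z\bz}\,J\,d\bz\wedge dz$. \bbox

\begin{remark}\em
The other frames used in \cite{HR1} are $(e^{\beta J/2}K,X)$, with
$K:\Omega\to SU(2)$. They change $\alpha_\lambda$ by a gauge transformation
which does not depend on $\lambda$, so nothing is lost by taking $K=1$.
\end{remark}

\section{The linear problem on a torus}

\subsection{Rectangles in the dual lattice}

Let $\Gamma\subset\C$ be a lattice, and let $\Gamma^*$ be its dual for the
scalar product $\ip{k}{z}=\mathrm{Re}(k\bz)$. For $k\in\C$ put
\[
e_k(z)=e^{2\pi\ip{k}{z}J},\qquad\text{so that}\qquad Le_k=e_{-k}L .
\]
Let $X$ be a nonconstant $\Gamma$-periodic solution on $\C$. By (\ref{main}),
$e^{\beta J}$ is periodic on the open set where $dX\neq0$, hence everywhere by
analyticity. So $\beta_z$ is holomorphic and periodic, hence constant, and
\[
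\beta(z)=\beta(0)+2\pi\ip{\beta_0}{z}\qquad\text{with }\beta_0\in\Gamma^* .
\]
After a rotation $e^{sJ}$ we may assume that $\beta(0)=0$, so that
$e^{\beta J}=e_{\beta_0}$.

Now take the usual Fourier series $X=\sum_{k\in\Gamma^*}e_kc_k$, with
$c_k\in\C^2$, and write $k'=\beta_0-k$. The two sides of (\ref{main}) are
\[
2\pi J\sum_k\ip{k}{iv}\,e_kc_k\qquad\text{and}\qquad
-2\pi J\sum_k\ip{k}{v}\,e_{k'}Lc_k .
\]
Therefore (\ref{main}) is equivalent to
\begin{equation}\label{key}
\ip{k'}{iv}\,c_{k'}=-\ip{k}{v}\,Lc_k
\qquad\text{for all }k\in\Gamma^*,\ v\in\C .
\end{equation}
Suppose that $k\neq0$ and $c_k\neq0$. The choice $v=k$ shows that $k'\neq0$,
and the choice $v=k'$ shows that $\ip{k}{k'}=0$. So $k$ belongs to
\[
R=\{k\in\Gamma^*:\ k\neq0,\ k'\neq0,\ \ip{k}{k'}=0\},
\]
which means that $0,k,\beta_0,k'$ are the vertices of a rectangle. The set $R$
is finite, since it lies on the circle with diameter $[0,\beta_0]$. It is
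stable under $k\mapsto k'$, and it is empty if $\beta_0=0$.

Conversely, assume that $c_k=0$ outside $R\cup\{0\}$. For $k\notin R$, both
sides of (\ref{key}) vanish. For $k\in R$ we have $k=t_k\,ik'$ with $t_k$ real,
so $\ip{k}{v}=-t_k\ip{k'}{iv}$, and (\ref{key}) becomes
\[
c_{k'}=t_kLc_k .
\]
Since $t_kt_{k'}=-1$ and $L^2=-1$, the conditions for $k$ and for $k'$ are the
same. Hence there is one free vector $c_k$ for each $k$ in
$R_+=\{k\in R:t_k>0\}$, that is, for each rectangle. The contribution of this
rectangle to $X$ has the form
\[
X_{k,c}=e_kc+t_k\,e_{k'}Lc .
\]
For $c\neq0$ it parametrizes a product of two round circles, lying in the
orthogonal complex lines spanned by $c$ and $Lc$. We arrive at the
classification.

\begin{theorem}\label{tori}
Every nonconstant solution on $\C/\Gamma$ has an affine Lagrangian angle, with
$\beta_0=\frac1\pi\beta_{\bz}\in\Gamma^*\setminus\{0\}$. For a given $\beta_0$,
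these solutions are exactly the maps
\begin{equation}\label{sum}
X=e^{sJ}\Bigl(c_0+\sum_{k\in R_+}X_{k,c_k}\Bigr),
\end{equation}
where $s\in\R$, $c_0\in\C^2$, and the vectors $c_k\in\C^2$, $k\in R_+$, are
not all zero. If $N=\mathrm{Card}\,R$ is positive, they form a manifold of
dimension $2N+5$, whose quotient by $\G$ has dimension $2N-3$.
\end{theorem}
\emph{Proof.} Only the dimensions remain to be checked. The map $X$ determines
$2s=\beta(0)$ modulo $2\pi$, and once $s$ is chosen it determines the Fourier
coefficients. As $R_+$ has $N/2$ elements, there are $1+4+2N$ parameters.
Using $\G$ we can arrange that $s=0$ and $c_0=0$. The subgroup which preserves
this normalization is the compact group $SU(2)$. It acts diagonally, hence
freely, on $(c_k)\in(\C^2)^{N/2}\setminus\{0\}$. \bbox

\begin{remark}\em
This is Theorem~4 of \cite{HR1} in other notation. Put $k=\frac12\beta_0+\gamma$.
Then $\ip{k}{k'}=|\frac12\beta_0|^2-|\gamma|^2$, so $R-\frac12\beta_0$ is the
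set called $\Gamma^*_{\beta_0}$ there. The generators $A_\gamma$ and $B_\gamma$
of \cite{HR1} are the real and imaginary parts of the $\R^4\otimes\C$-valued map
\[
\frac{e^{-2\pi i\ip{\gamma}{z}}}{\pi kk'}\;e_{\beta_0/2}\,
\bigl(-i\gamma,\,-\tfrac12\beta_0,\,\gamma,\,-\tfrac i2\beta_0\bigr)^{T}.
\]
In the coordinates $(x^1+ix^2,x^3+ix^4)$ they read $A_\gamma=X_{k,c}$ and
$B_\gamma=X_{k,Jc}$, with $c=(1,-i)/(2\pi i\bar k)$. Moreover
$X_{k',a}=X_{k,\,t_{k'}La}$ for every $a\in\C^2$. So $A_{\pm\gamma}$,
$B_{\pm\gamma}$ form a real basis of the space $\{X_{k,a}:a\in\C^2\}$.
\end{remark}

\subsection{Some examples}

If $k$ and $k'$ are any two nonzero orthogonal vectors of $\Gamma^*$, we may
take $\beta_0=k+k'$, and $X_{k,c}$ is an immersion for $c\neq0$. If $\Gamma^*$
contains no such pair, all solutions on $\C/\Gamma$ are constant.

For $\Gamma^*=\Z\oplus e^{i\pi/3}\Z$ and $\beta_0=2$ there are two rectangles,
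and $R_+=\{1+e^{i\pi/3},\,1+e^{2i\pi/3}\}$. The rhombic torus of
\cite[\S3.3]{HR1} is thus a sum of two product tori.

\section{Weierstrass representation}

The formulas of this section are those of \cite[\S5]{HR1}. We check directly
that they define a bijection.

\subsection{Twisted loops of vectors}

By a \emph{loop} we mean a smooth map
$\lambda\mapsto Y_\lambda=\sum\hat Y_n\lambda^n$ from the unit circle to
$\R^4\otimes\C$ such that $Y_{i\lambda}=-LY_\lambda$. This condition forces
$\hat Y_n=0$ for $n$ even, and $\hat Y_{-1}\in W$. For instance,
$\sigma_\lambda(v)$ is a loop.

Put $Y^-=\sum_{n<0}\hat Y_n\lambda^n$, and write $Y\equiv Z$ when $Y^-=Z^-$.
The class of $Y$ contains exactly one \emph{negative} loop (one with negative
powers only), namely $Y^-$. It also contains exactly one real loop, namely
\[
PY=Y^-+\overline{Y^-}.
\]
For $a\in\C$, the operators $e^{a\lambda^{\pm2}J}$ send loops to loops, because
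$LJ=-JL$. The operator $e^{a\lambda^2J}$ respects the relation $\equiv$, and
$e^{a\lambda^{-2}J}$ preserves negative loops.

\subsection{From solutions to holomorphic data and back}

Fix $z_0\in\Omega$ and a harmonic function $\beta$ with $\beta(z_0)=0$. Write
$\beta=2(h+\bar h)$, with $h$ holomorphic and $h(z_0)=0$, and set
\[
G=e^{\lambda^{-2}hJ},\qquad B=e^{\lambda^2\bar hJ},\qquad F=GB .
\]
Then $F$ is real, $F_1=e^{\beta J/2}$ and $F^{-1}dF=\frac12\eta_\lambda J$.

\begin{theorem}\label{weier}
The formula
\begin{equation}\label{rep}
X_\lambda=F\,P\Bigl(F^{-1}\int_{z_0}^z\lambda^{-1}G\,w\,dz\Bigr)
\end{equation}
defines a bijection $w\mapsto X_1$ from the holomorphic maps $w:\Omega\to W$
onto the solutions with angle $\beta$ which vanish at $z_0$. The frame
$(F,X_\lambda)$ has the Maurer--Cartan form $\alpha_\lambda$ of $X_1$, and $w$
is recovered from
\[
\lambda^{-1}G\,w\,dz=d\bigl(G\,(G^{-1}X_\lambda)^-\bigr).
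\]
\end{theorem}
\emph{Proof.} Below, $Y$ and $Z$ are loops which depend smoothly on
$z\in\Omega$ and vanish at $z_0$. Put
\[
\nabla Y=F^{-1}d(FY),\qquad \tilde\nabla Z=G^{-1}d(GZ).
\]
Call a loop valued 1-form \emph{simple} if it is $\equiv\lambda^{-1}w\,dz$ for
some smooth $w:\Omega\to W$. If $Y\equiv0$, then
$\nabla Y\equiv\tilde\nabla Y\equiv\lambda^{-1}h'J\hat Y_1\,dz$. So the
simplicity of $\nabla Y$, or of $\tilde\nabla Y$, depends only on the class of
$Y$. Moreover $\tilde\nabla(BY)=B\nabla Y$, and $B^{\pm1}$ preserve simple
forms. Consequently
\[
Z=(BY)^-,\qquad Y=P(B^{-1}Z)
\]
are inverse bijections between the real $Y$ with $\nabla Y$ simple and the
negative $Z$ with $\tilde\nabla Z$ simple. It remains to identify these two
sets.

For $Y$ in the first set, $\nabla Y$ is real and simple, so it equals
$\lambda^{-1}u\,dz+\lambda\bar u\,d\bz$ with $u\in W$. Thus $X=F_1Y_1$ is a
solution, $\nabla Y=\sigma_\lambda$, and
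$Y=F^{-1}\int_{z_0}^zF\sigma_\lambda$. Conversely, for any solution $X$ with
$X(z_0)=0$ the form $F\sigma_\lambda$ is closed by Theorem~\ref{flat}. The last
formula then defines an element $Y$ of the first set, with $F_1Y_1=X$.

For $Z$ in the second set, $\tilde\nabla Z$ is negative and simple, so it
equals $\lambda^{-1}w\,dz$. That is, $d(GZ)=\lambda^{-1}Gw\,dz$. The right hand
side is closed exactly when $w$ is holomorphic. So the second set consists of
the loops $Z=G^{-1}\int_{z_0}^z\lambda^{-1}Gw\,dz$ with $w$ holomorphic.
Setting $X_\lambda=FY$ gives all the assertions. \bbox

\begin{remark}\em
The Birkhoff factorization of \cite[Theorem 8]{HR1} is now the identity
\[
(F,X_\lambda)=(G,GZ)\,(B,BY-Z).
\]
The second factor extends holomorphically to $|\lambda|<1$. The first extends
to $|\lambda|>1$ and is the identity at infinity. By Liouville's theorem these
properties determine the factors. The Maurer--Cartan form of the first factor
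is the holomorphic potential
$(\frac12\lambda^{-2}\beta_zJ,\,\lambda^{-1}w)\,dz$.
\end{remark}

\section{Tori are of finite type}

\subsection{Turning the diagonal of the rectangles}

Let $b\in\C$ and $a\in\C^2$, and let $\varphi$ be a real number with
$\sin2\varphi\neq0$. Put
\[
\gamma=be^{2i\varphi},\qquad \nu=be^{i\varphi},\qquad f=e_\gamma a .
\]
Then $e_bf=e_{b+\gamma}a$ and $e_bLf=e_{b-\gamma}La$, where
$b+\gamma=2\nu\cos\varphi$ and $b-\gamma=-2i\nu\sin\varphi$. Hence
\begin{equation}\label{turn}
e_b^{-1}\,d\Bigl[e_b\Bigl(\frac{f}{\cos\varphi}+\frac{Lf}{\sin\varphi}\Bigr)\Bigr](v)
=4\pi J\bigl(\ip{\nu}{v}f-\ip{i\nu}{v}Lf\bigr).
\end{equation}
Let $\lambda=e^{i\theta}$, and replace $(b,\varphi)$ by
$(\lambda^2b,\varphi-\theta)$. This leaves $\gamma$ and $f$ unchanged and turns
$\nu$ into $\lambda\nu$. Its only effect on the right hand side of (\ref{turn})
is therefore to replace $v$ by $\lambda^{-1}v$.

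We apply this to a torus (\ref{sum}), with $b=\frac12\beta_0$. We may take
$s=0$ and $c_0=0$, as this does not alter $\alpha_\lambda$. Each $k\in R_+$
lies on the circle with center $b$ through $0$, so $k=b+be^{2i\varphi_k}$, and
then $t_k=\cot\varphi_k$. With $f_k=\cos\varphi_k\;e_{k-b}\,c_k$ we get
$X=e_bY_1$, where
\[
Y_\lambda=\sum_{k\in R_+}\Bigl(\frac{f_k}{\cos(\varphi_k-\theta)}
+\frac{Lf_k}{\sin(\varphi_k-\theta)}\Bigr).
\]
This is defined for all but finitely many $\lambda$, and replacing $\theta$ by
$\theta+\frac\pi2$ shows that $Y_{i\lambda}=-LY_\lambda$. The sum over $k$ of
the forms (\ref{turn}) is $e_b^{-1}dX=\sigma$. After the replacement above, it
becomes $e_{\lambda^2b}^{-1}\,d(e_{\lambda^2b}Y_\lambda)=\sigma_\lambda$, that is,
\begin{equation}\label{Y}
dY_\lambda+\tfrac12\eta_\lambda JY_\lambda=\sigma_\lambda .
\end{equation}

\subsection{A polynomial Killing field}

Let $\tau(A,a)=(-LAL,-La)$. A solution on $\C$ is of \emph{finite type}, in the
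sense of \cite[\S6]{HR1}, as soon as there are an integer $d\equiv2\pmod4$ and
a Laurent polynomial $\xi_\lambda=\sum_{|n|\leq d}\hat\xi_n(z)\lambda^n$, with
values in the Lie algebra of $\G$ for $|\lambda|=1$, such that
\begin{equation}\label{lax}
\xi_{i\lambda}=\tau(\xi_\lambda),\qquad
d\xi_\lambda=[\xi_\lambda,\alpha_\lambda],\qquad
\lambda^{d-2}\xi_\lambda=\alpha_\lambda(\partial_z)+O(\lambda).
\end{equation}
Indeed, by the last condition $\alpha_\lambda$ differs from
$\lambda^{d-2}\xi_\lambda\,dz$ by positive powers of $\lambda$ only. So it is
the projection of this form on the real loop algebra, and the second condition
is the Lax equation which defines finite type solutions there.

\begin{theorem}\label{finite}
Every nonconstant solution on a torus $\C/\Gamma$ is of finite type, with
$d\leq N+4$.
\end{theorem}
\emph{Proof.} Since $N$ is even, we can choose $m\in\{2,4\}$ so that
$d=N+m\equiv2\pmod4$. Set
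\[
\xi_\lambda=p(\lambda)\,(J,JY_\lambda),\qquad
p(\lambda)=(\kappa\lambda^{-m}+\bar\kappa\lambda^m)
\prod_{k\in R_+}\sin2(\varphi_k-\theta).
\]
Here $\kappa\in\C$ is chosen so that the coefficient of $\lambda^{-d}$ in $p$
is the nonzero constant $\frac12\beta_z$. The Laurent polynomial $p$ has degree
$d$, is real on the circle, and satisfies
$p(i\lambda)=i^m(-1)^{N/2}p(\lambda)=-p(\lambda)$. Its factors cancel the
denominators of $Y_\lambda$, so $pY_\lambda$ is a real Laurent polynomial of
degree at most $d-1$.

The first condition in (\ref{lax}) follows from $p(i\lambda)=-p(\lambda)$,
$Y_{i\lambda}=-LY_\lambda$ and $LJ=-JL$. The second follows from (\ref{Y}):
\[
[\xi_\lambda,\alpha_\lambda]
=\bigl(0,\;pJ(\sigma_\lambda-\tfrac12\eta_\lambda JY_\lambda)\bigr)
=(0,\;pJ\,dY_\lambda)=d\xi_\lambda .
\]
For the third, note that all the exponents in $p$ are $\equiv2\pmod4$, and all
those in $pY_\lambda$ are odd. Hence
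\[
\hat\xi_{-d}=(\tfrac12\beta_zJ,0),\qquad \hat\xi_{1-d}=(0,q),\qquad
\hat\xi_{2-d}=0,
\]
where $q$ is the coefficient of $\lambda^{1-d}$ in $pJY_\lambda$. Evaluate
(\ref{Y}) on $\partial_z$, multiply by $p$, and compare the coefficients of
$\lambda^{-d-1}$. This gives $\frac12\beta_zq=\frac12\beta_zu$. So $q=u$, which
is the third condition. \bbox

\begin{remark}\em
The proof is unchanged if the product defining $p$ is restricted to the
rectangles with $c_k\neq0$, and $N$ is replaced by twice their number. Up to a
monomial factor, this product is then the minimal polynomial
$\prod_\gamma(\lambda^2-2\gamma/\beta_0)$ of McIntosh and Romon
\cite[\S3]{MR}.
\end{remark}

\end{document}
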